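\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title[Refined count as a sum of mapping degrees]{Refined count for rational tropical curves\\ as a sum of mapping degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical refined invariants, planar trees, mapping degree}

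\begin{abstract}
We give a short proof of T.~Blomme's theorem that, in any dimension, a signed refined count of rational tropical curves is independent of the position of the constraints. The curves that can be drawn with their ends in a given order fill a vector space, and the refined count is a generating function for the degrees of piecewise linear maps defined on these spaces. This replaces all wall-crossing computations and yields a formula for the invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Refined counts, in the plane and beyond}

By G.~Mikhalkin's correspondence theorem \cite{Mi05}, curves in toric surfaces can be counted by counting plane tropical curves with a multiplicity that is a product over the vertices. F.~Block and L.~G\"ottsche \cite{BG} deformed each factor into a Laurent polynomial, and I.~Itenberg and Mikhalkin \cite{IM} showed that the deformed count is still an invariant.

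In higher dimension the complex multiplicity is a determinant, which usually does not factor over the vertices. T.~Blomme \cite{Bl20} discovered that a product of vertex polynomials gives an invariant all the same, provided that each curve receives a suitable sign. The purpose of this paper is to give a simpler proof of this theorem.

\subsection{Main results}

Let $N$ be a lattice of rank $r\geqslant2$, and let $\Delta=(n_0,\dots,n_s)$, with $s\geqslant 2$, be a family of non-zero vectors of $N$ adding up to $0$. Take sublattices $L_i\subset N/\gen{n_i}$ whose coranks add up to $d=|\Delta|+r-3$, and affine subspaces $\mathcal L_i\subset N_\RR/\gen{n_i}$ parallel to them. The curves to be counted are the rational tropical curves of degree $\Delta$ whose $i$-th end lies in $\mathcal L_i$ for every $i$.

A trivalent vertex $V$ carries a bivector $\pi_V\in\Lambda^2N$, the exterior product of two of its three outgoing slopes. It is well defined up to sign. Given a $2$-form $\omega$ on $N$, let $K_\omega\subset\Lambda^2N$ be generated by all the $\pi_V$ that occur in degree $\Delta$ and satisfy $\omega(\pi_V)=0$. The refined multiplicity of a trivalent combinatorial type $C$ is
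\[
B_C^{K_\omega}=\prod_V\left(q^{\pi_V}-q^{-\pi_V}\right)\in\ZZ[\Lambda^2N/K_\omega],\qquad\text{with }\omega(\pi_V)\geqslant0.
\]
It vanishes as soon as $\omega(\pi_V)=0$ for one vertex. Write $m_C^{(L_i)}$ for the complex multiplicity in the problem above, and $m_C^\omega$ for the complex multiplicity in the auxiliary \emph{$\omega$-problem}, recalled in Section~\ref{sec:omega}. The main theorem of \cite{Bl20} reads as follows.

\begin{theom}[\ref{thm:main}]
Suppose that $m_C^{(L_i)}=0$ implies $m_C^\omega=0$ for every trivalent type $C$. Then there are signs $\varepsilon_C$ for which the number of solutions, counted with the multiplicities $\varepsilon_CB_C^{K_\omega}$, is the same for all generic $(\mathcal L_i)$.
\end{theom}

Our signs are those of \cite{Bl20}. For the $\omega$-problem itself they are all positive, so the other invariance theorem of \cite{Bl20} comes out as a special case (Corollary~\ref{cor:omega}).

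The proof consists in computing the count. Expanding the product over the vertices gives one monomial for each planar drawing of the tree, and this monomial depends only on the order $\sigma\in\Sym_s$ in which the ends are drawn. For fixed $\sigma$, the curves admitting such a drawing are parametrized by an explicit piecewise linear map $u_\sigma$ defined on all of $\RR^d$. The sign of the monomial is, up to the signature of $\sigma$, a local degree of the evaluation map on this $\RR^d$. This leads to the following formula.

\begin{theom}[\ref{thm:degree} and \ref{thm:main}]
Let $\Phi'$ be a small generic linear perturbation of the evaluation map. Then the invariant is
\[
\sum_{\sigma\in\Sym_s}\sgn(\sigma)\deg(\Phi'\circ u_\sigma)\,q^{A(\sigma)},\qquad A(\sigma)=\sum_{a<b}n_{\sigma(a)}\wedge n_{\sigma(b)}.
\]
\end{theom}

The only result used without proof is that a proper map $\RR^d\to\RR^d$ has a degree, equal to the sum of the local degrees over a regular value.

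\subsection{Earlier proofs and origins of the method}

The two proofs in \cite{Bl20} are the only ones we know for arbitrary slopes $(L_i)$. Both rest on a recursive computation of complex multiplicities, a relation between three determinants at each wall of the moduli space, and a case analysis at the walls which settles the $\omega$-problem. They differ in the last step, which transfers invariance from the $\omega$-problem to the general one. Here no wall is examined and nothing is transferred. The $\omega$-problem enters only through one triangular determinant, needed to read the hypothesis and to recognize the signs.

Another approach explains the relation at a wall by a Jacobi identity. See S.~Lanzat and M.~Polyak \cite{LP}, who build cycles on moduli spaces of plane curves from quantum tori, and T.~Mandel and H.~Ruddat \cite{MR} for the complex multiplicity. Refined counts for special constraints in higher dimension are due to Mandel \cite{Ma} and E.~Shustin \cite{Sh}. We need neither a Jacobi identity nor a cycle condition.

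The work closest to ours is Blomme's later paper \cite{Bl21} on real algebraic curves, which extends Mikhalkin's theory of the quantum index \cite{Mi17}. There, real curves are sorted by the order $\sigma$ of their boundary points, their quantum index is $A(\sigma)$, and their sign is $\sgn(\sigma)$ times a local degree of the evaluation map. That paper treats the $\omega$-problem for generic $\omega$, and reaches tropical curves through a correspondence theorem. Our formula is a tropical version of this real count. What we add is that the tropical version can be proved directly, and that a linear perturbation extends it to all slopes and all admissible $\omega$.

The parametrizations we use are also known in substance. Embedding the moduli space by pairwise coordinates, so that evaluation becomes linear, goes back to \cite{SS,GKM}. The fan of Lemma~\ref{lem:chart} is the fan of planar trees met in the positive tropical Grassmannian \cite{PS,SW}, and the construction in its proof is the Cartesian tree of \cite{Vu}.

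\subsection{Plan of the paper}

Section~\ref{sec:curves} sets up coordinates and expands the refined multiplicity. Section~\ref{sec:omega} computes the determinant of the $\omega$-problem, and Section~\ref{sec:main} proves invariance. The last two sections, which the proof does not use, contain two complements and an example.

\section{Tropical trees and their drawings}\label{sec:curves}

\subsection{Parametrized tropical curves}

A \emph{rational tropical curve} of degree $\Delta$ is a metric tree $\Gamma$ with a map $h:\Gamma\to N_\RR$. The tree has labeled unbounded ends $e_0,\dots,e_s$, and its vertices have valence at least three. The map $h$ is affine on edges, has outgoing slope $n_i$ on $e_i$, and its outgoing slopes add up to $0$ at every vertex. The labeled tree without its metric is the \emph{type} of the curve. From now on, $C$ always denotes a trivalent type. It has $s-1$ vertices.

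Call \emph{root} the vertex of $e_0$, and orient all other edges away from it. Each vertex of $C$ then has two outgoing \emph{branches}. By balancing, the slope of an edge is the sum of the $n_j$ over the ends that it leads to. For distinct $i,j\in\{1,\dots,s\}$, let $V_{ij}=V_{ji}$ be the vertex where the paths from the root to $e_i$ and to $e_j$ separate.

\subsection{Moduli space in height coordinates}

Fix an oriented hyperplane $X\subset N_\RR$ complementary to $\RR n_0$. The image of the root is written uniquely as $x-t_*n_0$, with $x\in X$ and $t_*\in\RR$. The \emph{height} of a point of $\Gamma$ not on the open end $e_0$ is $t_*$ plus its distance to the root. Let $t_V$ be the height of the vertex $V$.

A curve of type $C$ is determined by the image of its root and the lengths of its bounded edges, hence by $(x,(t_V))$. These are $(r-1)+(s-1)=d$ linear coordinates. They identify the curves of type $C$ with the interior of the closed cone
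\[
\{t_V\leqslant t_W\text{ for every bounded edge }V\to W\},
\]
which we also denote by $C$. Curves that are not trivalent lie on the boundaries $\partial C$.

Put $t_{ij}=t_{V_{ij}}$. Since every vertex is some $V_{ij}$, the coordinates $(x,(t_{ij}))$ embed each cone $C$ linearly in the single vector space
\[
E=X\times\RR^{\binom s2}.
\]
Let $E_C\subset E$ be the span of $C$. It has dimension $d$.

\subsection{Evaluation map and complex multiplicity}

The end $h(e_0)$ lies on the line $x+\RR n_0$. For $i\geqslant1$, the point of height $t$ on the path from the root along $e_i$ is mapped to
\[
x+tn_i+\sum_{j\neq0,i}\min(t,t_{ij})\,n_j,
\]
because this expression has the right value at the root and the right slope on each edge. Taking $t$ large gives
\begin{equation}\label{eq:ev}
h(e_0)\equiv x\pmod{\RR n_0},\qquad h(e_i)\equiv x+\sum_{j\neq 0,i}t_{ij}n_j\pmod{\RR n_i}.
\end{equation}

The constraints $(\mathcal L_i)$ form a point $\lambda$ of the $d$-dimensional space
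\[
Q=\prod_{i=0}^s\left(N_\RR/\gen{n_i}\right)/(L_i\otimes\RR),
\]
which we orient. The solutions are the preimages of $\lambda$ under the evaluation map $\ev^{(L_i)}$, which records the classes of the $h(e_i)$. By \eqref{eq:ev}, this map is the restriction of a \emph{linear} map $E\to Q$, denoted in the same way. The complex multiplicity $m_C^{(L_i)}$ is the absolute value of its determinant on $E_C$ in lattice bases. Only its vanishing will matter.

\begin{defi}
Let $\Phi:E\to Q$ be any linear map. A type $C$ is \emph{regular} for $\Phi$ if $\Phi|_{E_C}$ is invertible, and \emph{degenerate} otherwise. The map $\Phi$ is \emph{regular} if all types are. A point $\lambda\in Q$ is \emph{generic} for $\Phi$ if it avoids $\Phi(\partial C)$ for every $C$, and $\Phi(C)$ for every degenerate $C$.
\end{defi}

Generic points are dense in $Q$, since the others lie in finitely many hyperplanes. Regular maps are dense in $\mathrm{Hom}(E,Q)$, since each $\det\Phi|_{E_C}$ is a non-zero polynomial in $\Phi$. For generic $\lambda$, the curves sent to $\lambda$ are trivalent, and there is exactly one for each $C$ with $\lambda\in\Phi(C)$.

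\subsection{Planar drawings}

A \emph{drawing} of $C$ is a choice, at each vertex, of a left branch and a right branch. Reading the ends other than $e_0$ from left to right gives a list $\sigma(1),\dots,\sigma(s)$, and the permutation $\sigma\in\Sym_s$ determines the drawing. We write $\sigma\sim C$ for the $2^{s-1}$ permutations obtained in this way.

A drawing also lists the vertices from left to right, as
\[
V_k=V_{\sigma(k)\sigma(k+1)},\qquad 1\leqslant k\leqslant s-1.
\]
Each of the $s-1$ vertices occurs, since it separates the last end of its left branch from the first end of its right branch. Let $C_\sigma\subset X\times\RR^{s-1}$ be the cone $C$ written in the coordinates $x$ and $\tau_k=t_{V_k}$. Define a continuous map
\[
u_\sigma:X\times\RR^{s-1}\longrightarrow E,\qquad (x,\tau)\longmapsto(x,(t_{ij})),
\]
by $t_{\sigma(a)\sigma(b)}=\min(\tau_a,\dots,\tau_{b-1})$ for $a<b$.

\begin{lem}\label{lem:chart}
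Fix $\sigma$. The cones $C_\sigma$ with $\sigma\sim C$ cover $X\times\RR^{s-1}$, and an interior point of one of them lies in no other. On $C_\sigma$, the map $u_\sigma$ is the linear identification of $C_\sigma$ with $C$.
\end{lem}

\begin{proof}
Let $\sigma\sim C$, with root $V_k$. Then $(x,\tau)\in C_\sigma$ if and only if $\tau_k$ is a smallest entry of $\tau$, and the same holds recursively for the two branches, with the lists $(\tau_1,\dots,\tau_{k-1})$ and $(\tau_{k+1},\dots,\tau_{s-1})$. So the types with $(x,\tau)\in C_\sigma$ are those obtained by repeatedly cutting the list $\tau$ at a smallest entry. There is always one. At an interior point of a cone each of these minima is attained once, so there is only one.

For $a<b$, the vertex $V_{\sigma(a)\sigma(b)}$ has $\sigma(a)$ on its left branch and $\sigma(b)$ on its right branch. Hence it is one of $V_a,\dots,V_{b-1}$, and the others lie in its branches. Its height is therefore $\min(\tau_a,\dots,\tau_{b-1})$.
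\end{proof}

\subsection{Refined multiplicity as a sum over drawings}

For $\sigma\sim C$, let $\pi^\sigma_V$ be the exterior product of the left slope at $V$ with the right slope. It is the sum of the $n_i\wedge n_j$ with $i$ on the left branch and $j$ on the right branch. Any two ends separate at exactly one vertex, so
\begin{equation}\label{eq:area}
\sum_V\pi_V^\sigma=\sum_{a<b}n_{\sigma(a)}\wedge n_{\sigma(b)}=A(\sigma).
\end{equation}
For a linear map $\Phi:E\to Q$, set
\[
\eta_\Phi(C,\sigma)=\sgn(\sigma)\,\sign\det\left(\Phi\circ u_\sigma|_{C_\sigma}\right),\qquad
B(C,\sigma)=\prod_V\left(q^{\pi_V^\sigma}-q^{-\pi_V^\sigma}\right)\in\ZZ[\Lambda^2N].
\]
Thus $\eta_\Phi(C,\sigma)$ is $\pm1$ for regular types and $0$ for degenerate ones.

\begin{lem}\label{lem:expand}
For every $\rho\sim C$,
\[
\eta_\Phi(C,\rho)\,B(C,\rho)=\sum_{\sigma\sim C}\eta_\Phi(C,\sigma)\,q^{A(\sigma)}.
\]
\end{lem}

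\begin{proof}
Exchange the two branches at one vertex $V$, and suppose that they carry $a$ and $b$ ends. In the list of ends, this inverts $ab$ pairs. In the list of vertices, it exchanges the blocks of $a-1$ and $b-1$ vertices on either side of $V$, which inverts
\[
(a-1)(b-1)+(a-1)+(b-1)=ab-1
\]
pairs. The signature is multiplied by $(-1)^{ab}$ and the determinant by $(-1)^{ab-1}$, so $\eta_\Phi$ changes sign. The bivector at $V$ also changes sign, and the other bivectors are unchanged.

Now expand $B(C,\rho)$. A term is given by the set $S$ of vertices at which $-q^{-\pi_V^\rho}$ is chosen. Let $\sigma$ be the drawing obtained from $\rho$ by exchanging the branches at the vertices of $S$. By \eqref{eq:area} the term is $(-1)^{|S|}q^{A(\sigma)}$, and we have just seen that $(-1)^{|S|}\eta_\Phi(C,\rho)=\eta_\Phi(C,\sigma)$.
\end{proof}

We denote by $W_\Phi(C)$ the common value of the two sides in Lemma~\ref{lem:expand}.

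\section{\texorpdfstring{$\omega$}{omega}-problem and its determinant}\label{sec:omega}

\subsection{Enumerative problem}

If $\omega(n_i,-)=0$ for some $i$, then every $B_C^{K_\omega}$ vanishes, because of the vertex of $e_i$, and there is nothing to prove. We exclude this case, and pick $\delta\in N$ with $\omega(n_0,\delta)\neq0$. The \emph{moment} of $e_i$ is $\mu_i=\omega(n_i,h(e_i))$.

\begin{prob}[the $\omega$-problem of \cite{Bl20}]\label{prob:omega}
Count the curves of degree $\Delta$ for which the class of $h(e_0)$ in $N_\RR/\gen{n_0,\delta}$ and the moments $\mu_1,\dots,\mu_s$ are prescribed.
\end{prob}

This is the case $L_0=\gen\delta$ and $L_i=\ker\omega(n_i,-)$ for $i\geqslant1$. We write $m_C^\omega$ for its complex multiplicity, and
\[
\Psi:E\longrightarrow N_\RR/\gen{n_0,\delta}\times\RR^s,\qquad\Psi=(\bar x,\mu_1,\dots,\mu_s),
\]
for its evaluation map, where $\bar x$ is the class of $x$.

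\subsection{Complex multiplicity}

The absolute value of the following determinant is computed in \cite[\S3.2]{Bl20}. In height coordinates the matrix is triangular, and the sign comes with it.

\begin{lem}\label{lem:omega}
There is a constant $c\neq0$ such that, for all $C$ and all $\sigma\sim C$,
\[
\sgn(\sigma)\det\left(\Psi\circ u_\sigma|_{C_\sigma}\right)=c\prod_V\omega(\pi_V^\sigma).
\]
In particular, $m_C^\omega=0$ if and only if $\omega(\pi_V)=0$ for some vertex $V$ of $C$.
\end{lem}

\begin{proof}
Replace the $\mu_i$ by the sums $S_k=\mu_{\sigma(1)}+\dots+\mu_{\sigma(k)}$, for $1\leqslant k\leqslant s$. This multiplies the determinant by $\sgn(\sigma)$. By \eqref{eq:ev} and the antisymmetry of $\omega$,
\begin{equation}\label{eq:S}
S_k=\sum_{a\leqslant k}\omega(n_{\sigma(a)},x)+\sum_{a\leqslant k<b}\omega(n_{\sigma(a)},n_{\sigma(b)})\,t_{\sigma(a)\sigma(b)}.
\end{equation}
The pair $(\bar x,S_s)=(\bar x,-\omega(n_0,x))$ is a function of $x$ alone, independent of $C$ and $\sigma$. It is invertible because $\omega(n_0,\delta)\neq0$. This block contributes the constant $c$.

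Let $k<s$. Each height in \eqref{eq:S} is that of $V_k$ or of an earlier vertex on the path from the root to $V_k$. It is that of $V_k$ exactly when $\sigma(a)$ and $\sigma(b)$ lie on the left and right branches of $V_k$. So the remaining block $(\partial S_k/\partial\tau_l)_{k,l<s}$ has diagonal entries $\omega(\pi_{V_k}^\sigma)$, and it becomes triangular when rows and columns are both ordered by the distance of the vertex to the root.
\end{proof}

We orient the target of $\Psi$ so that $c>0$.

\section{Refined count and mapping degrees}\label{sec:main}

\subsection{Main results}

For a linear map $\Phi:E\to Q$ and a generic point $\lambda$, put
\[
R(\Phi,\lambda)=\sum_{C\,:\,\lambda\in\Phi(C)}W_\Phi(C)\in\ZZ[\Lambda^2N].
\]
Let $J_\Phi\subset\ZZ[\Lambda^2N]$ be the ideal generated by the $B(C,\sigma)$ with $C$ degenerate for $\Phi$. The first statement involves no $2$-form.

\begin{theo}\label{thm:degree}
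Modulo $J_\Phi$, the count $R(\Phi,\lambda)$ is the same for all generic $\lambda$. For every regular $\Phi'$ close enough to $\Phi$, it is congruent to
\[
P(\Phi')=\sum_{\sigma\in\Sym_s}\sgn(\sigma)\deg(\Phi'\circ u_\sigma)\,q^{A(\sigma)}.
\]
\end{theo}

\begin{theo}[Blomme]\label{thm:main}
Let $\Phi=\ev^{(L_i)}$, and suppose that $m_C^{(L_i)}=0$ implies $m_C^\omega=0$ for every $C$. Then there are signs $\varepsilon_C$ such that
\[
\sum_{C\,:\,\lambda\in\Phi(C)}\varepsilon_CB_C^{K_\omega}\in\ZZ[\Lambda^2N/K_\omega]
\]
is the same for all generic $\lambda=(\mathcal L_i)$. It is the reduction of $P(\Phi')$ modulo $K_\omega$, for every regular $\Phi'$ close enough to $\Phi$.
\end{theo}

\subsection{Proof of invariance}

We recall the property of the mapping degree that we use \cite[\S2.2, Proposition~2.30]{Ha}. A proper continuous map $F$ between oriented vector spaces of dimension $d\geqslant1$ extends to their one-point compactifications, and so has a degree. If $F^{-1}(\lambda)$ is finite and $F$ agrees with an invertible linear map near each of its points, then $\deg F$ is the sum of the signs of the determinants of these linear maps.

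\begin{proof}[Proof of Theorem~\ref{thm:degree}]
\emph{Regular case.} Suppose that $\Phi$ is regular. The map $\Phi\circ u_\sigma$ is continuous and positively homogeneous of degree one. By Lemma~\ref{lem:chart} it vanishes only at the origin, so it is proper. By the same lemma, the preimage of a generic $\lambda$ consists of one interior point of each $C_\sigma$ such that $\lambda\in\Phi(C)$. Hence
\[
\sgn(\sigma)\deg(\Phi\circ u_\sigma)=\sum_{C\,:\,\sigma\sim C,\ \lambda\in\Phi(C)}\eta_\Phi(C,\sigma).
\]
Multiply by $q^{A(\sigma)}$ and sum over $\sigma$. Lemma~\ref{lem:expand} gives $P(\Phi)=R(\Phi,\lambda)$.

\smallskip
\emph{General case.} Let $\lambda$ be generic for $\Phi$. If $C$ is regular for $\Phi$, then $\det\Phi|_{E_C}\neq0$, and the point $(\Phi|_{E_C})^{-1}(\lambda)$ is not on $\partial C$. The determinant and the point depend continuously on $(\Phi,\lambda)$. So for $(\Phi',\lambda')$ close enough to $(\Phi,\lambda)$, each of these finitely many types satisfies
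\[
W_{\Phi'}(C)=W_\Phi(C)\qquad\text{and}\qquad\lambda'\in\Phi'(C)\iff\lambda\in\Phi(C).
\]
If $C$ is degenerate for $\Phi$, then $W_\Phi(C)=0$ and $W_{\Phi'}(C)\in J_\Phi$. Given a regular $\Phi'$ close to $\Phi$, choose $\lambda'$ close to $\lambda$ and generic for $\Phi'$. We obtain
\[
R(\Phi,\lambda)\equiv R(\Phi',\lambda')=P(\Phi')\pmod{J_\Phi}.
\]
Regular maps are dense, so the same $\Phi'$ can be used for any two generic values of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p:\ZZ[\Lambda^2N]\to\ZZ[\Lambda^2N/K_\omega]$ be the projection. We distinguish two cases by means of Lemma~\ref{lem:omega}.
\begin{itemize}
\item If $m_C^\omega=0$, then some $\pi_V$ lies in $K_\omega$, so $p(B(C,\sigma))=0=B_C^{K_\omega}$ for every $\sigma\sim C$. Put $\varepsilon_C=1$.
\item If $m_C^\omega\neq0$, then exactly one drawing $\sigma_C$ has $\omega(\pi_V^{\sigma_C})>0$ at every vertex, and $p(B(C,\sigma_C))=B_C^{K_\omega}$. By hypothesis $C$ is regular. Put $\varepsilon_C=\eta_\Phi(C,\sigma_C)$.
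\end{itemize}
In both cases $p(W_\Phi(C))=\varepsilon_CB_C^{K_\omega}$, so the sum in the statement is $p(R(\Phi,\lambda))$. Degenerate types fall in the first case, so $p(J_\Phi)=0$. Theorem~\ref{thm:degree} concludes the proof.
\end{proof}

\begin{rem}\label{rem:signs}
If $m_C^\omega\neq0$, Lemma~\ref{lem:omega} gives $\eta_\Psi(C,\sigma_C)=1$. Thus $\varepsilon_C=1$ exactly when $\ev^{(L_i)}$ and $\Psi$ induce the same orientation on $C$. This is the sign rule of \cite[\S4.2]{Bl20}. As there, reversing the orientation of $Q$ changes the sign of the whole count.
\end{rem}

\begin{coro}[{\cite[\S3.3]{Bl20}}]\label{cor:omega}
The number of solutions of Problem~\ref{prob:omega}, counted with the multiplicities $B_C^{K_\omega}$ and no signs, is the same for all generic constraints and all $\delta$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\Phi=\Psi$. The signs are $+1$ by Remark~\ref{rem:signs}. The map $(x,\mu_1,\dots,\mu_s)$ does not involve $\delta$ and takes values in the hyperplane $\sum_i\mu_i=-\omega(n_0,x)$ of $X\times\RR^s$. For each $\delta$, the map $\Psi$ is obtained from it by composing with an isomorphism from this hyperplane onto the target of $\Psi$. So the fibers of $\Psi$ do not depend on $\delta$.
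\end{proof}

\section{Further properties of the refined invariants}

Two complements proved in \cite[\S5]{Bl20} follow from the same argument.

\subsection{Dependence on the slopes}

The proof of Theorem~\ref{thm:main} applies to any linear map $\Phi$ for which all types with $m_C^\omega\neq0$ are regular. Such maps form an open set $U_\omega\subset\mathrm{Hom}(E,Q)$. Choosing equations for the $L_i$ identifies $Q$ with $\RR^d$, and then a small change of these equations is a small change of $\ev^{(L_i)}$.

\begin{prop}
The invariant is a locally constant function of $\Phi\in U_\omega$.
\end{prop}

\begin{proof}
The invariant of $\Phi$ equals $p(P(\Phi'))$ for all regular $\Phi'$ in some open neighborhood $U\subset U_\omega$ of $\Phi$. The invariant of any other point of $U$ is computed by one of these $\Phi'$.
\end{proof}

\subsection{Curves with marked points}

Now allow $n_i=0$ for $i$ in a set $I\subset\{1,\dots,s\}$. These ends are marked points, and their constraints $\mathcal L_i$ lie in $N_\RR$. For $i\in I$, fix a linear form $\varphi_i:N\to\ZZ$, and let $\delta_i^C$ be the slope of the other branch at the vertex of $e_i$. Set
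\[
M_C=\prod_{i\in I}|\varphi_i(\delta_i^C)|\cdot B_C^{K_\omega},
\]
where the product defining $B_C^{K_\omega}$ now omits the vertices of the marked ends.

\begin{prop}
If $M_C=0$ for every degenerate type, then there are signs $\varepsilon_C$ for which the count with multiplicities $\varepsilon_CM_C$ is the same for all generic constraints.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:degree} allows $n_i=0$ for $i\neq0$. About the monomials $q_{ij}=q^{n_i\wedge n_j}$, it uses only that they lie in a commutative ring and satisfy $q_{ij}q_{ji}=1$. It therefore holds for any such family, if $q^{\pi_V^\sigma}$ and $q^{A(\sigma)}$ are read as the corresponding products of the $q_{ij}$.

Work in the ring $\ZZ[\Lambda^2N/K_\omega][z_i:i\in I]/(z_i^2:i\in I)$. Keep $q_{ij}=q^{n_i\wedge n_j}$ for $i,j\notin I$, and put $q_{ij}=q_{ji}^{-1}=1+z_i\varphi_i(n_j)$ for $i\in I$. The vertex of a marked end $e_i$ then has the factor $\pm2z_i\varphi_i(\delta_i^C)$. If two marked ends share a vertex, this factor and $M_C$ both vanish. Otherwise the product over all vertices contains the factor $\prod_{i\in I}z_i$, and we may set the $z_i$ to zero at the remaining vertices. In both cases the product is $\pm M_C\prod_{i\in I}(2z_i)$. It vanishes on degenerate types, so the signed sum of these products over the solutions is invariant. Take the coefficient of $\prod_{i\in I} z_i$ and divide by $2^{|I|}$.
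\end{proof}

\section{Example of a refined invariant}

For curves with five ends, each degree is the winding number of a pentagon. We use this to recover by hand a coefficient found by computer in \cite[\S6]{Bl20}.

\begin{expl}
Let $b_1,\dots,b_4$ be the standard basis of $\ZZ^4$, and $b_5=-b_1-\dots-b_4$. Let $\omega$ be the generic form called $\omega_1$ in \cite{Bl20}, and take $(n_0,\dots,n_4)=(b_1,b_2,b_4,b_3,b_5)$. The values of $\omega$ are
\[
\begin{array}{c|rrrrrr}
ij&12&13&14&23&24&34\\ \hline
\omega(b_i,b_j)&-68&-53&86&46&-43&30\\
\omega(n_i,n_j)&-43&46&-71&-30&73&-37
\end{array}
\]
The map $\Psi$ is regular, and the $24$ exponents $A(\sigma)$ are distinct because $n_1,\dots,n_4$ are independent. So $\deg(\Psi\circ u_{\mathrm{id}})$ is the coefficient of the monomial with exponent
\[
A(\mathrm{id})=b_1\wedge(b_2+b_3+b_4)+b_2\wedge(b_3+b_4)-b_3\wedge b_4.
\]

Splitting off $x$ leaves the map $\tau\mapsto(S_1,S_2,S_3)$ given by \eqref{eq:S} at $x=0$. Translating $\tau$ along $(1,1,1)$ translates its image along $(-68,18,-35)$. We pass to the quotient by these two lines, using the coordinates $(9S_1+34S_2,\,35S_2+18S_3)$ on the target. The five rays of the fan, in cyclic order, and their images are
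\[
\begin{array}{ccccc}
(1,0,0)&(1,1,0)&(0,1,0)&(0,1,1)&(0,0,1)\\
(-387,0)&(571,560)&(-1020,-1050)&(1462,2153)&(0,-666).
\end{array}
\]
This pentagon turns clockwise around the origin at each step, and goes around twice. The five local degrees are therefore equal. By Lemma~\ref{lem:omega}, applied to the tree $((12)3)4$, their common value is the sign of $(-43)\cdot16\cdot(-35)$. The coefficient is $+2$, in agreement with \cite{Bl20}.
\end{expl}

\end{document}
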